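\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Almost maximally almost-periodic group topologies\\
obtained by averaging characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A sequence in a group is a {\em $T$-sequence} if some Hausdorff group
topology makes it converge to zero. Luk\'acs proved that for $p\neq 2$,
each non-trivial finite subgroup of the Pr\"ufer group
$\mathbb{Z}(p^\infty)$ is the von Neumann radical of the topology
determined by an explicit $T$-sequence. We give a short, self-contained
proof of this theorem, for the same sequence and for every prime $p$.
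Instead of verifying the Zelenyuk--Protasov criterion, we write down a
norm, the integral of a step function, in which the sequence tends to
zero. The same method proves the companion theorem of Luk\'acs on
infinite direct sums of finite abelian groups.
\end{abstract}

\section{Introduction}

A sequence of functions may tend to zero in the mean without doing so at
any point. The textbook instance of this, the ``typewriter'' sequence, is
the model for both constructions in this paper. We write
$\mathbb{T}=\mathbb{R}/\mathbb{Z}$, and denote by $\|\theta\|$ the
distance from $\theta\in\mathbb{T}$ to zero.

\begin{example} \label{ex:typewriter}
Fix a non-zero $x\in\mathbb{T}$. For $0\leq j<n$, let
$f_{n,j}\colon[0,1)\rightarrow\mathbb{T}$ be equal to $x$ on
$[\frac jn,\frac{j+1}n)$ and to zero elsewhere. Each of these functions
is small in the mean, as $\int_0^1\|f_{n,j}(t)\|\,dt\leq\frac1n$. Yet
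$f_{n,0}+\cdots+f_{n,n-1}$ is the constant $x$.
\end{example}

In the terminology of Zelenyuk and Protasov \cite{ZelProt}, $\{d_n\}$ is
a {\em $T$-sequence} in an abelian group $A$ if it converges to zero in
some Hausdorff group topology. The supremum of all such topologies is
again one of them, and $A\{d_n\}$ stands for $A$ with this topology. A
{\em character} of $A$ is a homomorphism $A\rightarrow\mathbb{T}$. The
{\em von Neumann radical} $\mathbf{n}(A)$ of an abelian topological group
is the intersection of the kernels of its continuous characters, or
equivalently, the kernel of the map into its Bohr compactification. A
Hausdorff group whose radical is finite and non-trivial is said to be
{\em almost maximally almost-periodic}.

Luk\'acs \cite{Lukacs} constructed such topologies on infinite direct
sums of finite abelian groups and, following a suggestion of Dikranjan,
on Pr\"ufer groups. His main theorem \cite[4.4]{Lukacs} assigns to each
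non-zero $x\in\mathbb{Z}(p^\infty)$, where $p\neq2$, a $T$-sequence
$\{d_n\}$ such that
$\mathbf{n}(\mathbb{Z}(p^\infty)\{d_n\})=\langle x\rangle$, and
identifies the continuous characters. The difficult part is to show that
$\{d_n\}$ is a $T$-sequence.

The earlier proofs known to us all do this by means of the
Zelenyuk--Protasov criterion \cite[Thm.~2]{ZelProt}. One has to show that
no non-zero element is a signed sum of boundedly many arbitrarily late
terms of the sequence, and so one must control all cancellations between
the terms. For this purpose, Luk\'acs developed a canonical form for the
elements of $\mathbb{Z}(p^\infty)$, together with a chain of estimates on
their orders. Nguyen \cite{Nguyen} handled $p=2$ with another canonical
form and a modified sequence. The simplest proof that we are aware of is
due to Gabriyelyan \cite[proof of Thm.~1]{Gab}, and covers the original
sequence for every $p$. It avoids canonical forms by dividing the signed
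sums into three types, the last of which is treated by a pigeonhole
argument and an estimate of denominators.

The purpose of this paper is to prove the theorem without the criterion,
and without examining any combinations of terms. We map the group into
the step functions $[0,1)\rightarrow\mathbb{T}$ in such a way that the
sequence imitates Example~\ref{ex:typewriter}. It is then enough to
estimate one term at a time, which is done with a geometric series.

The sequences used below, and the computation of the characters that send
them to null sequences, come from \cite{Lukacs}, which builds on
\cite{ZelProt}. Integrating characters to obtain a group topology is also
a known device: Badea, Grivaux and Matheron \cite[Section~3]{BGM} used it
to show that the rigidity sequences of ergodic theory are $T$-sequences
in $\mathbb{Z}$ (see Ackelsberg \cite{Ack} for other groups). In that
setting, block constructions that give convergence in measure appear in
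\cite{BJLR}, and the difference between convergence in measure and
pointwise convergence is exhibited in \cite{FK}. The group of step
functions goes back to Hartman and Mycielski \cite{HM}, and was used by
Dikranjan and Shakhmatov \cite{DS} to construct minimally almost-periodic
topologies. Our contribution is the explicit choice of characters that
makes this device apply to the sequences of Luk\'acs.

The paper is arranged as follows. Section~\ref{sect:average} contains the
averaging device (Lemma~\ref{lemma:average}). In section~\ref{sect:sum},
it is applied to direct sums (Theorem~\ref{thm:sum}). In
section~\ref{sect:Pruefer}, which does not depend on
section~\ref{sect:sum}, we prove the main theorem
(Theorem~\ref{thm:main}).

\section{{\itshape T}-sequences and averages of characters}
\label{sect:average}

For a sequence $\underline d=\{d_n\}$ in an abelian group $A$, put
\begin{equation}
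H_{\underline d}=\{\chi\in\hom(A,\mathbb{T})\mid
\chi(d_n)\longrightarrow0\}
\qquad\text{and}\qquad
R_{\underline d}=\bigcap_{\chi\in H_{\underline d}}\ker\chi.
\end{equation}
The characters in $H_{\underline d}$ already separate from zero every
element outside $R_{\underline d}$. For the remaining elements, we use
characters that make the sequence small only on average. By a {\em step
function} we mean a function that is constant on each piece of a
partition of $[0,1)$ into finitely many intervals.

\begin{lemma} \label{lemma:average}
Suppose that $\varphi_t$ {\rm(}$0\leq t<1${\rm)} are characters of $A$
such that:
\begin{enumerate}
\item[{\rm(i)}]
$t\mapsto\varphi_t(y)$ is a step function for each $y\in A$;
\item[{\rm(ii)}]
each $\varphi_t$ is injective on $R_{\underline d}$;
\item[{\rm(iii)}]
$N(d_n)\longrightarrow0$, where $N(y)=\int_0^1\|\varphi_t(y)\|\,dt$.
\end{enumerate}
Then $\{d_n\}$ is a $T$-sequence, the group of continuous characters of
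$A\{d_n\}$ is $H_{\underline d}$, and
$\mathbf{n}(A\{d_n\})=R_{\underline d}$.
\end{lemma}

\begin{proof}
The invariant pseudometrics $N(y-z)$ and $\|\chi(y-z)\|$, where
$\chi\in H_{\underline d}$, generate a group topology $\tau$ in which
$d_n\longrightarrow0$. It is Hausdorff: if $y\notin R_{\underline d}$,
then $\|\chi(y)\|>0$ for some $\chi\in H_{\underline d}$, and if
$0\neq y\in R_{\underline d}$, then $N(y)>0$ by (ii). The members of
$H_{\underline d}$ are $\tau$-continuous, and hence continuous in the
finer topology of $A\{d_n\}$. Conversely, a continuous character of
$A\{d_n\}$ preserves null sequences, and so lies in $H_{\underline d}$.
The last assertion now holds by definition.
\end{proof}

\section{Infinite direct sums of finite groups}
\label{sect:sum}

We begin with direct sums, where Example~\ref{ex:typewriter} can be
copied almost exactly.

\begin{theorem}[{\cite[3.1]{Lukacs}}] \label{thm:sum}
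Every direct sum $A$ of infinitely many non-trivial finite abelian groups
contains a $T$-sequence $\{d_n\}$ for which $\mathbf{n}(A\{d_n\})$ is
finite and non-trivial.
\end{theorem}

The theorem is deduced from a statement that specifies the radical.

\begin{proposition} \label{prop:sum}
Let $A=F\oplus\bigoplus_{i=1}^\infty C_i$, where $F$ is an abelian group
and $C_i=\langle g_i\rangle$ has finite order $n_i$. Let $x\in F$ have
finite order $q$, and assume that either $q\mid n_i$ for all $i$, or
$n_i\longrightarrow\infty$. Then $\mathbf{n}(A\{d_n\})=\langle x\rangle$
for some $T$-sequence $\{d_n\}$.
\end{proposition}

\begin{proof}
Cut the positive integers into consecutive blocks $I_1,I_2,\ldots$ with
$|I_n|=n$, and put $b_n=-x+\sum_{i\in I_n}g_i$. Let $\{a_n\}$ list the
elements of $C_1$, then those of $C_2$, and so on. Take $\{d_n\}$ to be
$a_1,b_1,a_2,b_2,\ldots$.

No non-trivial subgroup of $\mathbb{T}$ lies in $(-\frac13,\frac13)$, so
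$\chi(a_n)\longrightarrow0$ exactly when $\chi$ kills all but finitely
many $C_i$. In that case, $\chi(b_n)=-\chi(x)$ for large $n$. Thus,
$H_{\underline d}$ consists of the characters that kill $x$ and all but
finitely many $C_i$. Since characters separate the points of
$F/\langle x\rangle$ and of each $C_i$, we get
$R_{\underline d}=\langle x\rangle$.

As $\mathbb{T}$ is divisible, $F$ has a character $\psi$ with
$\psi(x)=\frac1q$. Put $\theta_i=\lfloor n_i/q\rfloor/n_i$; under either
assumption, $\theta_i\longrightarrow\frac1q$. Let $\varphi_t$ agree with
$\psi$ on $F$, and for $i\in I_n$, set
\begin{equation}
\varphi_t(g_i)=
\begin{cases}
\theta_i & \text{if } i=\min I_n+\lfloor nt\rfloor,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
This defines a character, because $n_i\theta_i\in\mathbb{Z}$. Conditions
(i) and (ii) of Lemma~\ref{lemma:average} are clear. If $a\in C_i$ and
$i\in I_n$, then $\varphi_t(a)=0$ outside an interval of length
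$\frac1n$, so $N(a)\leq\frac1n$. Furthermore,
$N(b_n)\leq\max_{i\in I_n}|\theta_i-\frac1q|\longrightarrow0$. Hence,
(iii) holds too, and the lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Write $A$ as a direct sum of non-trivial finite cyclic groups, and choose
distinct summands $C_0,C_1,C_2,\ldots$ whose orders are either all equal
or strictly increasing. Apply Proposition~\ref{prop:sum} with $x$ a
generator of $C_0$, and $F$ the sum of all summands other than
$C_1,C_2,\ldots$.
\end{proof}

\section{The sequence of Luk\'acs in the Pr\"ufer groups}
\label{sect:Pruefer}

Let $p$ be any prime. We regard $\mathbb{Z}(p^\infty)$ as the subgroup of
$\mathbb{T}$ generated by the elements $e_k=\frac1{p^k}$ ($k\geq0$), and
denote the inclusion by $\iota$. Under the usual identification of
$\hom(\mathbb{Z}(p^\infty),\mathbb{T})$ with the $p$-adic integers
$\mathbb{Z}_p$, the character $m\iota$ corresponds to $m\in\mathbb{Z}$.
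The following is \cite[4.4]{Lukacs}, with the case $p=2$ included
(cf.~\cite{Gab}).

\begin{theorem} \label{thm:main}
Let $x\in\mathbb{Z}(p^\infty)$ have order $p^{n_0}>1$, put
\begin{equation}
b_n=-x+e_{n^3-n^2}+\cdots+e_{n^3-2n}+e_{n^3-n}+e_{n^3},
\end{equation}
and let $\{d_n\}$ be the sequence $b_1,e_1,b_2,e_2,\ldots$. Then:
\begin{enumerate}
\item[{\rm(a)}]
$\{d_n\}$ is a $T$-sequence;
\item[{\rm(b)}]
the continuous characters of $\mathbb{Z}(p^\infty)\{d_n\}$ form the
subgroup $p^{n_0}\mathbb{Z}$ of $\mathbb{Z}_p$;
\item[{\rm(c)}]
$\mathbf{n}(\mathbb{Z}(p^\infty)\{d_n\})=\langle x\rangle$.
\end{enumerate}
Thus, the radical is finite, and is neither zero nor the whole group.
\end{theorem}

To find $H_{\underline d}$, we need a well-known fact
(cf.~\cite[Example~6]{ZelProt}, \cite[3.3]{DMT}), whose proof is included
for completeness.

\begin{lemma} \label{lemma:integers}
If $\chi$ is a character of $\mathbb{Z}(p^\infty)$ and
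$\chi(e_k)\longrightarrow0$, then $\chi=m\iota$ for some
$m\in\mathbb{Z}$.
\end{lemma}

\begin{proof}
Represent $\chi(e_k)$ by real numbers $\theta_k\longrightarrow0$. The
numbers $p\theta_{k+1}-\theta_k$ are integers and tend to zero, so they
eventually vanish. Thus, $p^k\theta_k$ is eventually a constant $m$,
which is an integer because $p^ke_k=0$. Hence, $\chi(e_k)=me_k$ for all
large $k$, and these $e_k$ generate the group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $q=p^{n_0}$, $K_n=\{n^3-jn\mid0\leq j\leq n\}$, and
$y_n=\sum_{k\in K_n}e_k$, so that $b_n=-x+y_n$. Since
$\|y_n\|\leq(n+1)p^{-(n^3-n^2)}\longrightarrow0$, one has
$mb_n\longrightarrow-mx$ and $me_n\longrightarrow0$ in $\mathbb{T}$ for
each $m\in\mathbb{Z}$. Therefore, by Lemma~\ref{lemma:integers},
\begin{equation}
H_{\underline d}=\{m\iota\mid m\in q\mathbb{Z}\}
\qquad\text{and}\qquad
R_{\underline d}=\ker(q\iota)=\langle x\rangle.
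\end{equation}
So (a), (b) and (c) all follow once we find characters $\varphi_t$ as in
Lemma~\ref{lemma:average}.

\medskip\noindent
{\em The characters.}
Write $x=\frac cq$ with $0<c<q$. For $s\geq n_0$, let $\psi_s$ be
multiplication by the integer $cp^{s-n_0}$. Then
\begin{equation} \label{eq:peak}
\psi_s(e_s)=x
\qquad\text{and}\qquad
\|\psi_s(e_k)\|\leq q\,2^{-|s-k|}\quad\text{for all }k.
\end{equation}
Indeed, $\psi_s(e_k)$ is represented by $\frac cq\,p^{s-k}$, which is
less than $2^{s-k}$ if $k\geq s$, and is an integer if $k\leq s-n_0$; for
the remaining $k$, the asserted bound exceeds $1$.

The function $s_n(t)=n^3-n\lfloor(n+1)t\rfloor$ on $[0,1)$ takes each
value in $K_n$ on an interval of length $\frac1{n+1}$. Set
\begin{equation} \label{eq:phi}
\varphi_t=\iota+\sum_{n>n_0}\psi_{s_n(t)}.
\end{equation}
Each element $y$ is killed by $\psi_s$ for all large $s$, and
$s_n(t)\geq n^3-n^2\geq2n$ for $n>n_0$. Thus, $\varphi_t$ is a
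well-defined character, and $t\mapsto\varphi_t(y)$ is a finite sum of
step functions, which gives (i). Since $\psi_s(x)=0$ for $s\geq2n_0$, we
also have $\varphi_t(x)=x$, which gives (ii).

To check (iii), note that $\min K_n-\max K_{n-1}=(2n-1)(n-1)\geq n$ for
$n\geq2$. Hence, the sets $K_n$ are disjoint, and each point of $K_n$ is
at distance at least $n$ from every other point of $\bigcup_mK_m$.

\medskip\noindent
{\em The terms $e_k$.}
By (\ref{eq:peak}) and (\ref{eq:phi}),
\begin{equation}
N(e_k)\leq p^{-k}+q\sum_{n>n_0}\frac1{n+1}\sum_{s\in K_n}2^{-|s-k|}.
\end{equation}
Fix $M>n_0$. In the double sum, the finitely many terms with $n<M$ tend
to zero as $k\rightarrow\infty$. The others add up to at most
$\frac1M\sum_{j\in\mathbb{Z}}2^{-|j|}=\frac3M$, because the $K_n$ are
disjoint. As $M$ is arbitrary, $N(e_k)\longrightarrow0$.

\medskip\noindent
{\em The terms $b_n$.}
For $n>n_0$ and every $t$,
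\begin{equation}
\varphi_t(b_n)=-x+y_n+\sum_{k\in K_n}\sum_{m>n_0}\psi_{s_m(t)}(e_k).
\end{equation}
The term with $m=n$ and $k=s_n(t)$ equals $x$, and cancels $-x$. Every
other term has $|s_m(t)-k|\geq n$, and the numbers $s_m(t)$ are distinct.
Therefore, by (\ref{eq:peak}),
\begin{equation}
N(b_n)\leq\|y_n\|+q(n+1)\sum_{|j|\geq n}2^{-|j|}
=\|y_n\|+\frac{4q(n+1)}{2^n}\longrightarrow0.
\end{equation}
This establishes (iii), and with it the theorem.
\end{proof}

We close by noting that the proof also yields an explicit metrizable
example.

\begin{remark}
Every non-trivial subgroup of $\mathbb{Z}(p^\infty)$ contains
$e_1\in\langle x\rangle$, and $\varphi_t(e_1)=e_1$. So each $\varphi_t$
is injective, and $N$ itself is a norm on $\mathbb{Z}(p^\infty)$. In the
topology of the norm $N(y)+\|qy\|$, the character $q\iota$ is continuous
and $d_n\longrightarrow0$. Hence, the continuous characters of this
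metric group are again exactly those in $H_{\underline d}$, and its von
Neumann radical is $\langle x\rangle$.
\end{remark}

\end{document}
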